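\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ModR}{\hbox{{\rm Mod-}}R}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\res}{{\restriction}}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Filt}{Filt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\pr}{pr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rema}{Remark}

\begin{document}
\title{Enochs Conjecture and the size of covers}
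\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Enochs Conjecture predicts that covering classes of modules are closed under direct limits. It is now known to fail in the constructible universe. We show that it can only fail for reasons of size. Assuming GCH, any covering class, over any ring, either is closed under direct limits or has exponentially large covers at one of every four consecutive large regular cardinals.

In ZFC, we prove the conjecture for all \emph{local} classes. These include the classes closed under $\kappa$-pure-epimorphic images for some $\kappa$, the classes which are $\kappa$-Kaplansky for arbitrarily large $\kappa$, and the classes whose precovers are given by an accessible functor. Closure under extensions is not assumed, and the result holds in every locally presentable additive category.
\end{abstract}

\maketitle

\section*{Introduction}

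A class of modules is covering when every module has a minimal right approximation by a member of the class. For the projective modules, Bass \cite{Bass} found that this happens exactly when the class is closed under direct limits. Enochs \cite{Eno} proved that any precovering class closed under direct limits is covering. The assertion that every covering class is closed under direct limits became known as Enochs Conjecture, see \cite[Section~5.4]{GT}.

The positive results concern classes of a prescribed form. Angeleri H\"ugel, \v Saroch and Trlifaj \cite{AST} treated the left-hand class of a cotorsion pair whose right-hand class is closed under direct limits; see also \cite{BPS}. \v Saroch \cite{Sa} treated $\Add(M)$, and Bazzoni and \v Saroch \cite{BS} treated $\Filt(\mathcal S)$. Both papers work in ZFC when the building blocks have size below a fixed $\aleph_n$, and use non-reflecting stationary sets otherwise. Further results under set-theoretic hypotheses are due to Cort\'es-Izurdiaga and Poveda \cite{CP}.

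On the other hand, Zhang \cite{Z} has recently constructed a counterexample, assuming that there is no measurable cardinal. So the conjecture is false in the constructible universe $L$. This raises the question of what separates the covering classes which obey the conjecture from those which do not.

Our answer is that a counterexample must have very large covers. Assume GCH, and let $\A$ be \emph{any} covering class which is not closed under direct limits. We prove (Theorem~\ref{t:size}) that for each large enough regular cardinal $\rho$, there are $\chi\in\{\rho,\rho^+,\rho^{++},\rho^{+++}\}$ and a module of cardinality at most $\chi$ whose $\A$-cover has cardinality at least $2^\chi$. Hence, under GCH, the conjecture is true whenever each module $M$ has a precover of cardinality at most $(|M|+2)^\kappa$ for a fixed $\kappa$. Nothing is assumed about how the class is generated or about its closure properties.

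In ZFC, we replace the bound on cardinality by a weak form of the Kaplansky property, which we call locality, and prove the conjecture for all local classes (Theorem~\ref{t:local}). For instance, a covering class closed under $\kappa$-pure-epimorphic images for a single $\kappa$, however large, is closed under direct limits. The descent from $\kappa$ to $\aleph_0$ is carried out in \cite[Theorems~2.9 and~3.4]{BS} only across finitely many successor cardinals or under an extra axiom, and only for special classes. Our proof needs no exactness of direct limits, so it works in all locally presentable additive categories (Theorem~\ref{t:cat}). This settles a part of a conjecture of Bazzoni and Positselski \cite{BP} on projective covers (Corollary~\ref{c:bass}).

Both theorems come from one criterion, Theorem~\ref{t:main}. Like \cite{BS}, we use the tree modules which go back to Eklof and Shelah \cite{ES}. The difference is that we never try to show that a tree module lies in $\A$, and that Wakamatsu's lemma is not available to us. We study the kernel of the cover of the tree module instead. We show that this kernel is an image of one fixed kernel, independent of how the branches of the tree are attached. The simplest form of Shelah's Black Box (cf.\ \cite{GT}) and a separating family of Engelking and Kar\l owicz \cite{EK} then allow us to attach the branches in a way which no cover can accommodate.

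\section{Preliminaries}
\label{sec:prelim}

We fix a unital ring $R$, and modules are right $R$-modules. Classes of modules are closed under isomorphisms. We work in ZFC, except where GCH is explicitly assumed. Given a regular cardinal $\kappa$, an epimorphism is \emph{$\kappa$-pure} if every homomorphism from a $<\!\kappa$-presented module to its codomain factors through it.

A map $p\colon A\to X$ with $A\in\A$ is an \emph{$\A$-precover} if every map from a module in $\A$ to $X$ factors through $p$. It is an \emph{$\A$-cover} if, in addition, each endomorphism $f$ of $A$ with $pf=p$ is an automorphism. The class $\A$ is \emph{covering} if all modules have $\A$-covers. Such a class is closed under direct sums and direct summands, and the domain of a cover of $X$ is a direct summand of the domain of each precover of $X$.

For the rest of this section and in Section~\ref{sec:main}, $\A$ is a covering class. For a module $X$, we write $p_X\colon A_X\to X$ for its cover, which need not be surjective, and put
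\[K_X=\Ker(p_X),\qquad P_X=A_{K_X},\qquad F(X)=A_X\oplus P_X.\]
A \emph{lift} of $u\colon X\to Y$ is a map $\psi\colon A_X\to A_Y$ with $p_Y\psi=up_X$. Lifts exist and send $K_X$ into $K_Y$. Two lifts of the same map differ by a map $A_X\to K_Y$. A \emph{double lift} of $u$ is a map $\psi\oplus\psi'\colon F(X)\to F(Y)$, where $\psi$ is a lift of $u$ and $\psi'$ is a lift of $\psi\res K_X\colon K_X\to K_Y$. Both notions are compatible with sums, differences and composition.

\begin{lem}\label{l:rad}
Let $X$ and $M$ be modules.
\begin{enumerate}
\item For each $T\colon A_X\to K_X$, the map $1-T$ is an automorphism of $A_X$ which restricts to an automorphism of $K_X$.
\item For all $u\colon M\to K_X$ and $v\colon A_X\to M$, the map $1-vu$ is an automorphism of $M$.
\item A double lift of $1_X$ is invertible, and its inverse is a double lift of $1_X$.
\end{enumerate}
\end{lem}

\begin{proof}
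(1) holds because $p_X(1-T)=p_X$. In (2), the inverse is $1+v(1-uv)^{-1}u$. For (3), note that a lift of an automorphism is an automorphism: its two composites with a lift of the inverse are lifts of the identity. Apply this to $1_X$, and then to $\psi\res K_X$.
\end{proof}

By a \emph{chain of length $\gamma$} on a module $N$, where $\gamma$ is a limit ordinal, we mean a family $(r_\alpha\mid\alpha<\gamma)$ of endomorphisms of $N$ with $r_\alpha r_\beta=r_{\min(\alpha,\beta)}$. We always write $D_\alpha=r_\alpha(N)$ and $D=\bigcup_{\alpha<\gamma}D_\alpha$. Thus the $D_\alpha$ form an increasing, not necessarily continuous, sequence of direct summands of $N$. The chain is \emph{bad} if $N\in\A$ and, for some module $X$, there is a homomorphism $D\to K_X$ which does not extend to a homomorphism $N\to K_X$.

\begin{lem}\label{l:bad}
If there is no bad chain, then $\A$ is closed under direct limits.
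\end{lem}

\begin{proof}
It suffices to consider a system $(M_\alpha,\,u_{\alpha\beta}\colon M_\beta\to M_\alpha\mid\beta\le\alpha<\gamma)$ in $\A$ indexed by a limit ordinal, cf.\ \cite[Corollary~1.7]{AR}. Put $N=\bigoplus_{\alpha<\gamma}M_\alpha$. For $x\in M_\beta$, let $r_\alpha(x)=x-u_{\alpha\beta}(x)$ if $\beta\le\alpha$, and $r_\alpha(x)=0$ otherwise. This is a chain on $N$, and $C=N/D$ is the direct limit of the system.

Factor the projection $N\to C$ as $p_Cf$. Then $f(D)\subseteq K_C$, so $f\res D$ extends to some $h\colon N\to K_C$. The map $f-h$ induces a section of $p_C$, whence $C\in\A$.
\end{proof}

\section{The main criterion}
\label{sec:main}

We begin by making precise what it means for an element of a cover to depend on a small part of the covered module.

\begin{defn}\label{d:coord}
A \emph{coordinate system} on a module $X$ is a family $(e_S\mid S\subseteq I)$ of endomorphisms of $X$ such that $e_I=1$ and $e_Se_{S'}=e_{S\cap S'}$. It has \emph{width $\le\delta$} if each element of $X$ is fixed by some $e_S$ with $|S|\le\delta$. A set $S\subseteq I$ is a \emph{support} of $Z\subseteq F(X)$ if some double lift of $e_S$ fixes $Z$ pointwise.
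\end{defn}

The basic example is a direct sum $X=\bigoplus_{i\in I}X_i$ with the projections onto its subsums.

\begin{lem}\label{l:supp}
Let $S$ be a support of $Z\subseteq F(X)$.
\begin{enumerate}
\item Each $S'$ with $S\subseteq S'\subseteq I$ is a support of $Z$.
\item There are double lifts $\pi$ of the projection $X\to e_SX$ and $\iota$ of the inclusion $e_SX\to X$ such that $\iota\pi$ fixes $Z$ pointwise.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\psi$ be a double lift of $e_S$ fixing $Z$. If $\psi_1$ is a double lift of $e_{S'}$, then so is $\psi+\psi_1(1-\psi)$, and the latter fixes $Z$. For (2), take any double lifts $\pi$ and $\iota_0$ of the projection and the inclusion. Then $\omega=1-\psi+\iota_0\pi$ is a double lift of $1_X$ which agrees with $\iota_0\pi$ on $Z$. Put $\iota=\omega^{-1}\iota_0$, using Lemma~\ref{l:rad}(3).
\end{proof}

\begin{defn}\label{d:small}
Let $\delta,\kappa,\theta$ be infinite cardinals with $|R|\le\delta\le\kappa$ and $\kappa^\delta<\cf\theta$. Put
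\[\nu=2^{<\theta},\qquad \mu=2^\nu,\qquad \lambda=2^\mu.\]
A coordinate system $(e_S\mid S\subseteq I)$ on $X$ is \emph{small} if $|I|\le\lambda$, its width is $\le\delta$, and $|e_SX|<\theta$ whenever $|S|\le\kappa$. We say that $\A$ has \emph{small supports at $(\delta,\kappa,\theta)$} provided that:
\begin{enumerate}
\item[(S1)] $|A_X|<\theta$ whenever $|X|<\theta$;
\item[(S2)] for each module $X$ with a small coordinate system, every subset of $F(X)$ of cardinality $\le\delta$ has a support of cardinality $\le\kappa$.
\end{enumerate}
\end{defn}

Observe that $\kappa<\theta\le\nu$, $\mu^\nu=\mu$ and $\lambda^\mu=\lambda$. Up to isomorphism, there are at most $\nu$ modules of cardinality $<\theta$, even with a distinguished element.

In the next two lemmas, $\A$ has small supports at $(\delta,\kappa,\theta)$. The first is proved by a ramification argument in the style of Erd\H os and Rado.

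\begin{lem}\label{l:size}
If $X$ has a small coordinate system, then $|A_X|\le\lambda$.
\end{lem}

\begin{proof}
For each $y\in A_X$, use (S2) and Lemma~\ref{l:supp} to choose $S_y\subseteq I$ with $|S_y|\le\kappa$, and lifts $\pi_y\colon A_X\to A_{e_{S_y}X}$ and $\iota_y\colon A_{e_{S_y}X}\to A_X$ of the projection and the inclusion, such that $\iota_y\pi_y(y)=y$. Put $\Delta(y)=(S_y,\pi_y(y))$. By (S1), the function $\Delta$ takes at most $\lambda^\kappa\cdot\theta=\lambda$ values. Moreover,
\begin{equation}\label{e:diff}
\Delta(y)=\Delta(y')\quad\Longrightarrow\quad y-y'=T(y)\ \text{ for some }T\colon A_X\to K_X,
\end{equation}
namely for $T=(\iota_y-\iota_{y'})\pi_y$.

Fix a well-ordering of $A_X$, and let $x\in A_X$. For $\zeta<\nu^+$, define recursively $c_\zeta$ as the least $c\in A_X$ satisfying $\Delta(c-c_\xi)=\Delta(x-c_\xi)$ for all $\xi<\zeta$. It exists since $x$ is such an element. Put $y_\zeta=x-c_\zeta$.

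There are $\xi<\zeta<\nu^+$ for which the pointed modules $(A_{e_{S_y}X},\pi_y(y))$ associated with $y=y_\xi$ and with $y=y_\zeta$ are isomorphic. Consequently $y_\xi=f(y_\zeta)$ for an endomorphism $f$ of $A_X$. On the other hand, $y_\zeta=y_\xi-(c_\zeta-c_\xi)$, so \eqref{e:diff} gives $y_\zeta=T(y_\xi)$ for some $T\colon A_X\to K_X$. Thus $(1-Tf)(y_\zeta)=0$, and $y_\zeta=0$ by Lemma~\ref{l:rad}(1).

It follows that $x=c_\zeta$ is determined by the sequence $(\Delta(y_\xi)\mid\xi<\zeta)$. There are at most $\nu^+\cdot\lambda^\nu=\lambda$ such sequences.
\end{proof}

The second lemma takes the place of closure under extensions.

\begin{lem}\label{l:onto}
Let $L$ be a module with a small coordinate system. Let $\phi_0\colon X\to L$ be a homomorphism through which every $e_S$ with $|S|\le\kappa$ factors, and let $\phi$ be a lift of $\phi_0$. Then every homomorphism from a module in $\A$ to $K_L$ factors through $\varphi=\phi\res K_X\colon K_X\to K_L$.
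\end{lem}

\begin{proof}
Let $Y=A_L\times_LX$ be the pullback, and let $t\colon Y\to X$ be its projection. We identify $\Ker(t)$ with $K_L$. The map $j=(\phi,p_X)\colon A_X\to Y$ satisfies $tj=p_X$ and restricts to $\varphi$ on $K_X$.

Choose $m\colon A_X\to A_Y$ with $p_Ym=j$, and a lift $\tilde t\colon A_Y\to A_X$ of $t$. Then $\tilde tm$ is a lift of $1_X$, hence an automorphism. So $A_Y=m(A_X)\oplus Q$ with $Q=\Ker(\tilde t\,)\in\A$, and $q=p_Y\res Q$ takes values in $K_L$. In other words, $(j,q)\colon A_X\oplus Q\to Y$ is a cover.

For two maps $f,f'$ into $K_L$, write $f\equiv f'$ if $f-f'$ factors through $\varphi$. We record two consequences of the preceding paragraph.
\begin{enumerate}
\item[(a)] If $Q'\in\A$ and $f\colon Q'\to K_L$, then $f\equiv qb$ for some $b\colon Q'\to Q$. Indeed, $f=jb'+qb$ for suitable $b'$ and $b$. Composing with $t$ shows that $b'$ takes values in $K_X$.
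\item[(b)] If $\omega\in\End_R(Q)$ and $q\omega\equiv q$, then $\omega$ is an automorphism. Indeed, if $q=\varphi b'+q\omega$, then $\left(\begin{smallmatrix}1&b'\\0&\omega\end{smallmatrix}\right)$ is an endomorphism of $A_X\oplus Q$ commuting with the cover $(j,q)$.
\end{enumerate}
In view of (a), it remains to show that $Q=0$.

Let $\varepsilon\colon P_L\to K_L$ be the cover of $K_L$. Choose $a\colon Q\to P_L$ with $\varepsilon a=q$ and, by (a), $b\colon P_L\to Q$ with $qb\equiv\varepsilon$. Let $y\in Q$. By (S2), there are a set $S$ with $|S|\le\kappa$ and a double lift $\psi\oplus\psi'$ of $e_S$ such that $\psi'a(y)=a(y)$.

Write $e_S=\phi_0\sigma_0$, and let $\sigma$ be a lift of $\sigma_0$. The map $\psi-\phi\sigma$ goes from $A_L$ to $K_L$, so it equals $\varepsilon T$ for some $T\colon A_L\to P_L$. Since $\sigma(K_L)\subseteq K_X$, we obtain
\[\varepsilon\psi'=\psi\varepsilon=\varphi\sigma\varepsilon+\varepsilon T\varepsilon\equiv\varepsilon T\varepsilon .\]
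Therefore $\omega=b(1-\psi'+T\varepsilon)a$ satisfies $q\omega\equiv\varepsilon a=q$, and it is an automorphism by (b). Lemma~\ref{l:rad}(2), applied to $q\colon Q\to K_L$ and $\omega^{-1}bT\colon A_L\to Q$, shows that
\[b(1-\psi')a=\omega\,(1-\omega^{-1}bTq)\]
is an automorphism as well. It annihilates $y$, so $y=0$.
\end{proof}

We now adapt the tree modules of \cite{ES} and \cite[Definition~2.5]{BS}, allowing a different module on each branch.

\begin{defn}\label{d:tree}
Let $(r_\alpha\mid\alpha<\gamma)$ be a chain on $N$, and let $\Lambda$ be a nonempty set. Suppose that for each $\eta\in{}^\gamma\Lambda$ we are given a module $N_\eta$ and maps $i_\eta\colon D\to N_\eta$ and $v_\eta\colon N_\eta\to N$ whose composite is the inclusion. The \emph{tree module} $L$ built from these data is the quotient of $\bigoplus_\eta N_\eta$ obtained by identifying $i_\eta(x)$ with $i_\zeta(x)$ whenever $x\in D_\alpha$ and $\eta\res\alpha=\zeta\res\alpha$. We denote by $j_\eta\colon N_\eta\to L$ the canonical maps.
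\end{defn}

We identify each $\eta$ with its graph, a subset of $I=\gamma\times\Lambda$. For $S\subseteq I$, let $\alpha(S,\zeta)$ be the least $\alpha<\gamma$ with $(\alpha,\zeta(\alpha))\notin S$, and put $\alpha(S,\zeta)=\gamma$ if $\zeta\subseteq S$. Further, put $r^\zeta_\alpha=i_\zeta r_\alpha v_\zeta$ for $\alpha<\gamma$, and $r^\zeta_\gamma=1_{N_\zeta}$.

\begin{lem}\label{l:tree}
Let $L$ be a tree module as above.
\begin{enumerate}
\item The rules $e_Sj_\zeta=j_\zeta r^\zeta_{\alpha(S,\zeta)}$ define a coordinate system on $L$ of width $\le|\gamma|$. If $\eta\subseteq S$, then $e_Sj_\eta=j_\eta$.
\item The module $e_SL$ is the sum of the modules $j_\zeta(N_\zeta)$ with $\zeta\subseteq S$, and of the modules $j_\zeta i_\zeta(D_\alpha)$ with $\zeta\res\alpha\subseteq S$. The latter depend only on $\zeta\res\alpha$.
\item For each $\eta$, there is $q_\eta\colon L\to N_\eta$ such that $q_\eta j_\eta=1$, and $q_\eta j_\zeta=i_\eta r_{\alpha(\eta,\zeta)}v_\zeta$ for $\zeta\ne\eta$. It satisfies $j_\eta q_\eta=e_\eta$.
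\end{enumerate}
\end{lem}

\begin{proof}
Let $x\in D_\beta$. The rule in (1) sends $i_\zeta(x)$ to $j_\zeta i_\zeta r_{\beta'}(x)$, where $\beta'=\min(\beta,\alpha(S,\zeta))$. This depends only on $\zeta\res\beta$, so $e_S$ is well defined. Likewise, the rule in (3) sends $i_\zeta(x)$ to $i_\eta r_{\beta'}(x)$ with $\beta'=\min(\beta,\alpha(\eta,\zeta))$, so $q_\eta$ is well defined.

The identity $e_Se_{S'}=e_{S\cap S'}$ follows from $r^\zeta_\alpha r^\zeta_\beta=r^\zeta_{\min(\alpha,\beta)}$. For $\alpha=\alpha(\eta,\zeta)<\gamma$, we have $\eta\res\alpha=\zeta\res\alpha$, and so $j_\eta i_\eta r_\alpha=j_\zeta i_\zeta r_\alpha$. This gives $j_\eta q_\eta=e_\eta$. The remaining assertions are immediate from the definitions.
\end{proof}

\begin{thm}\label{t:main}
Let $\A$ be a covering class which is not closed under direct limits. Then there is a cardinal $\delta_0$ such that $\A$ does not have small supports at any triple $(\delta,\kappa,\theta)$ with $\delta\ge\delta_0$.
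\end{thm}

\begin{proof}
By Lemma~\ref{l:bad}, there is a bad chain $(r_\alpha\mid\alpha<\gamma)$ on some $N\in\A$. Choose it with $\gamma$ least possible, and fix $z_0\colon D\to K_{X_0}$ which does not extend to $N$. Put $\delta_0=|R|+|N|+|X_0|+|\gamma|$. Aiming at a contradiction, suppose that $\A$ has small supports at $(\delta,\kappa,\theta)$ with $\delta\ge\delta_0$. Let $\nu,\mu,\lambda$ be as in Definition~\ref{d:small}, and put $I=\gamma\times\lambda$.

\smallskip
\emph{Step 1: the module of nodes.} Let $E$ be the tree module with $\Lambda=\lambda$, $N_\eta=D$ and $i_\eta=1_D$ for all $\eta$. Denote its canonical maps by $k_\eta\colon D\to E$. We claim that $E\in\A$.

It is enough to find a section of $p_E$. This amounts to giving, for each $\alpha<\gamma$ and each $s\in{}^\alpha\lambda$, a map $f_s\colon D_\alpha\to A_E$ such that $p_Ef_s=k_\eta\res D_\alpha$ for $\eta\supseteq s$, and such that $f_s$ extends all $f_{s\res\beta}$ with $\beta<\alpha$.

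We proceed by recursion on $\alpha$. Since $D_\alpha\in\A$, some map $g\colon D_\alpha\to A_E$ satisfies the first requirement. The difference between $\bigcup_{\beta<\alpha}f_{s\res\beta}$ and $g$ is a map $\bigcup_{\beta<\alpha}D_\beta\to K_E$. It extends to a map $h\colon D_\alpha\to K_E$. For $\alpha$ zero or a successor, this holds because the domain is a direct summand of $D_\alpha$. For $\alpha$ limit, it follows from the minimality of $\gamma$. Put $f_s=g+h$.

\smallskip
\emph{Step 2: types.} Let $\X$ be a representative set of the modules of cardinality $<\theta$, with $X_0\in\X$. A \emph{type} is a pair $(X,z)$ with $X\in\X$ and $z\colon D\to K_X$. By (S1), the set $\T$ of all types has cardinality at most $\nu$. Put
\[X^*=\bigoplus_{X\in\X}X^{(\lambda)},\qquad A^*=A_{X^*},\qquad K^*=K_{X^*}.\]
The projections onto subsums form a small coordinate system on $X^*$. Hence $|A^*|\le\lambda$ by Lemma~\ref{l:size}.

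For $x\colon D\to K^*$ and $X\in\X$, put
\[J(x,X)=\{h\res D+Ux\mid h\colon N\to K_X,\ U\colon A^*\to K_X\}.\]
This is a left $\End_R(K_X)$-submodule of $\Hom_R(D,K_X)$. We claim that
\begin{equation}\label{e:witness}
\text{for each $x\colon D\to K^*$, there is a type $(X,z)$ with $z\notin J(x,X)$.}
\end{equation}
If $x$ extends to a map $N\to K^*$, then all members of $J(x,X_0)$ extend to $N$, and we take $(X_0,z_0)$.

Suppose that $x$ does not extend. By (S2) and Lemma~\ref{l:supp}, applied to $x(D)$, there are $X\in\X$ and lifts $\pi\colon A^*\to A_X$ and $\iota\colon A_X\to A^*$ with $\iota\pi x=x$. Take $z=\pi x$. An equation $z=h\res D+Ux$ would give $(1-\iota U)x=\iota h\res D$, where $\iota U$ maps $A^*$ into $K^*$. By Lemma~\ref{l:rad}(1), $x$ would then extend to $N$. This proves \eqref{e:witness}.

\smallskip
\emph{Step 3: a separating family.} There is a family $\W$ of at most $\mu$ subsets of $I$ such that
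\begin{equation}\label{e:sep}
\text{if $S'\subseteq S\subseteq I$ and $|S|\le\nu$, then $W\cap S=S'$ for some $W\in\W$.}
\end{equation}
We recall the construction from \cite{EK}. Identify $I$ with $\mathcal P(\mu)$. Let $\W$ consist of the sets $\{i\in I\mid i\cap a\in\mathcal U\}$, where $a\subseteq\mu$ and $\mathcal U\subseteq\mathcal P(a)$ both have cardinality $\le\nu$. To verify \eqref{e:sep}, take $a$ on which the members of $S$ have pairwise distinct traces, and let $\mathcal U$ be the set of traces of the members of $S'$.

\smallskip
\emph{Step 4: assigning types to branches.} A \emph{record of level $\alpha<\gamma$} is a family of homomorphisms $D_\alpha\to K^*$ indexed by $\W$, together with a family of homomorphisms $D_\alpha\to K_X$ indexed by the pairs $(W,X)\in\W\times\X$. There are at most $\lambda^\mu=\lambda$ records. So we may let each ordinal below $\lambda$ code a record, in such a way that all records are coded.

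Call $\eta\in{}^\gamma\lambda$ \emph{readable} if each $\eta(\alpha)$ codes a record of level $\alpha$, and these records extend one another. Taking unions, a readable $\eta$ determines maps
\[x^\eta_W\colon D\to K^*\quad\text{and}\quad w^\eta_{W,X}\colon D\to K_X\qquad(W\in\W,\ X\in\X).\]
For such an $\eta$, we say that a type $(X,z)$ is \emph{$W$-admissible} if
\[w^\eta_{W,X}-uz\in J(x^\eta_W,X)\quad\text{for some automorphism $u$ of $K_X$.}\]
If both $(X,0)$ and $(X,z)$ are $W$-admissible, then $z\in J(x^\eta_W,X)$. So by \eqref{e:witness}, there is no $W$ for which all types are $W$-admissible.

We claim that there is a type $\tau(\eta)$ with the following property:
\begin{equation}\label{e:tau}
\begin{gathered}
\text{for each $S$ with $\eta\subseteq S\subseteq I$ and $|S|\le\kappa$, there is $W\in\W$}\\
\text{such that $W\cap S=\eta$ and $\tau(\eta)$ is not $W$-admissible.}
\end{gathered}
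\end{equation}
Otherwise, each type $t$ has a set $S_t\supseteq\eta$ of cardinality $\le\kappa$ such that $t$ is $W$-admissible whenever $W\cap S_t=\eta$. By \eqref{e:sep}, some $W$ meets $\bigcup_{t\in\T}S_t$ exactly in $\eta$. Then all types are $W$-admissible, which is impossible.

Fix such a type $\tau(\eta)$ for each readable $\eta$, and let $\tau(\eta)$ be an arbitrary type for the remaining $\eta$.

\smallskip
\emph{Step 5: the tree module and a correct guess.} For $\tau(\eta)=(X,z)$, put
\[N_\eta=N\oplus A_X\in\A,\qquad i_\eta(x)=(x,z(x)),\]
and let $v_\eta$ be the first projection. Let $L$ be the resulting tree module. By Lemma~\ref{l:tree}(2), for $|S|\le\kappa$ the module $e_SL$ is a sum of at most $\kappa^\delta<\cf\theta$ modules of cardinality $<\theta$. So the coordinate system of $L$ is small.

There are only $\lambda$ sets $S\subseteq I$ with $|S|\le\kappa$. Hence we can define $\phi_0\colon X^*\to L$ which maps, for each such $S$, one of the summands of $X^*$ isomorphically onto $e_SL$. Let $\phi\colon A^*\to A_L$ be a lift of $\phi_0$. Then Lemma~\ref{l:onto} applies.

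Let $d\colon E\to L$ be given by $dk_\eta=j_\eta i_\eta$. It commutes with all the maps $e_S$. By Step~1, there is $\tilde d\colon E\to A_L$ with $p_L\tilde d=d$.

For $X\in\X$, define $\sigma_X\colon L\to X$ as follows. Put $\sigma_Xj_\zeta(n,a)=p_X(a)$ if the first entry of $\tau(\zeta)$ is $X$, and $\sigma_Xj_\zeta=0$ otherwise. These rules vanish on each $i_\zeta(D)$, so $\sigma_X$ is well defined and $\sigma_Xd=0$. For $W\in\W$ and $X\in\X$, choose lifts
\[g_W\colon A_L\to A_L\ \text{ of }1-e_W,\qquad s_{W,X}\colon A_L\to A_X\ \text{ of }\sigma_Xe_W.\]
Since $(1-e_W)de_W=0$, the map $g_W\tilde de_W$ sends $E$ into $K_L$. By Lemma~\ref{l:onto}, there is $x_W\colon E\to K^*$ with
\[\phi x_W=g_W\tilde de_W.\]
Since $\sigma_Xe_Wd=0$, the map $w_{W,X}=s_{W,X}\tilde d$ sends $E$ into $K_X$.

The restriction $k_\eta\res D_\alpha$ depends only on $\eta\res\alpha$. We can therefore define a branch $\eta$ by recursion, letting $\eta(\alpha)$ code the record formed by the restrictions to $D_\alpha$ of all the maps $x_Wk_\eta$ and $w_{W,X}k_\eta$. This $\eta$ is readable, and
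\[x^\eta_W=x_Wk_\eta,\qquad w^\eta_{W,X}=w_{W,X}k_\eta.\]

\smallskip
\emph{Step 6: the contradiction.} Keep this $\eta$. Write $\tau(\eta)=(X,z)$, and let $\pr\colon N_\eta\to A_X$ be the second projection. Choose $\tilde\jmath\colon N_\eta\to A_L$ with $p_L\tilde\jmath=j_\eta$, and put
\[c=\tilde dk_\eta-\tilde\jmath\, i_\eta\colon D\to K_L.\]
By (S2) and Lemma~\ref{l:supp}(1), there are $S\supseteq\eta$ with $|S|\le\kappa$, and a lift $\psi$ of $e_S$, such that $\psi c=c$. Let $W\in\W$ be \emph{any} set with $W\cap S=\eta$. Then $e_We_S=e_\eta=j_\eta q_\eta$, $e_Wj_\eta=j_\eta$ and $e_Wk_\eta=k_\eta$. We show that $(X,z)$ is $W$-admissible, which contradicts \eqref{e:tau}.

Both $g_W\psi$ and $\psi-\tilde\jmath\, q_\eta p_L$ are lifts of $e_S-e_\eta$. So $T=\psi-\tilde\jmath\, q_\eta p_L-g_W\psi$ maps $A_L$ into $K_L$. As $p_Lc=0$, we have $Tc=c-g_Wc$. Lemma~\ref{l:rad}(1) yields
\begin{equation}\label{e:c}
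c=(1-T)^{-1}g_Wc=(1-T)^{-1}\bigl(\phi x^\eta_W-g_W\tilde\jmath\, i_\eta\bigr).
\end{equation}

Similarly, both $s_{W,X}\psi$ and $\pr q_\eta p_L$ are lifts of $\sigma_Xe_\eta=p_X\pr q_\eta$. So their difference $T'=s_{W,X}\psi-\pr q_\eta p_L$ maps $A_L$ into $K_X$, and $T'c=s_{W,X}c$. Moreover, $h'=s_{W,X}\tilde\jmath-\pr$ maps $N_\eta$ into $K_X$, because $\sigma_Xe_Wj_\eta=p_X\pr$. It follows that
\[w^\eta_{W,X}=s_{W,X}(\tilde\jmath\, i_\eta+c)=z+h'i_\eta+T'c.\]
Substituting \eqref{e:c}, we obtain
\[w^\eta_{W,X}=z+hi_\eta+Ux^\eta_W,\]
where
\[h=h'-T'(1-T)^{-1}g_W\tilde\jmath\colon N_\eta\to K_X,\qquad U=T'(1-T)^{-1}\phi\colon A^*\to K_X.\]
Let $h_1\colon N\to K_X$ and $h_2\colon A_X\to K_X$ be the components of $h$. The last equation says that
\[w^\eta_{W,X}-(1+h_2)z=h_1\res D+Ux^\eta_W\in J(x^\eta_W,X).\]
By Lemma~\ref{l:rad}(1), $1+h_2$ restricts to an automorphism of $K_X$. So $(X,z)$ is $W$-admissible.
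\end{proof}

\section{Enochs Conjecture for local classes}
\label{sec:local}

\begin{defn}\label{d:local}
A class $\A$ of modules is \emph{local} if for each cardinal $\delta$ there is a cardinal $\delta'$ with the following property. Whenever $A\in\A$ and $Z\subseteq A$ with $|Z|\le\delta$, there is $Z'\subseteq A$ with $|Z'|\le\delta'$ such that every homomorphism $A\to M$ vanishing on $Z'$ factors as $A\to A'\to M$, where $A'\in\A$ and the first map vanishes on $Z$.
\end{defn}

\begin{exm}\label{e:local}
(1) Suppose that for each $\delta$ there is $\delta'$ such that every subset of cardinality $\le\delta$ of any $A\in\A$ lies in a submodule $B$ with $|B|\le\delta'$ and $A/B\in\A$. Then $\A$ is local: take $Z'=B$ and $A'=A/B$. We do not need $B\in\A$.

This covers every class which is $\kappa$-Kaplansky for arbitrarily large $\kappa$, such as $\Filt(\mathcal S)$ for a set $\mathcal S$ \cite[Theorem~10.3(a)]{GT}. By \cite[Proposition~2.4]{SS}, it also covers $\Ker\Ext^1_R(-,\mathcal G)$ for each cogenerating class $\mathcal G$ closed under direct products and unions of chains.

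(2) A class closed under $\kappa$-pure-epimorphic images, for some regular $\kappa$, falls under (1). Indeed, each subset $Z$ of a module lies in a $\kappa$-pure submodule of cardinality at most $(|Z|+|R|+2)^\kappa$.

(3) Suppose that $Q\colon\ModR\to\ModR$ is a functor, not necessarily additive, which preserves $\kappa$-directed limits for some regular $\kappa$. Let $q\colon Q\to\mathrm{id}$ be a natural transformation consisting of $\A$-precovers. Then $\A$ is local.

To see this, let $Z\subseteq A\in\A$, and let $s$ be a section of $q_A$. The set $s(Z)$ lies in the image of $Q(B)\to Q(A)$ for a submodule $B$ of cardinality at most $|Z|+|R|+\kappa$. Suppose that $f\colon A\to M$ vanishes on $B$, and let $0\colon A\to M$ be the zero map. Then $(Q(f)-Q(0))s$ vanishes on $Z$, and its composite with $q_M$ is $f$.
\end{exm}

\begin{thm}\label{t:local}
Every local covering class of modules is closed under direct limits.
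\end{thm}

\begin{proof}
Let $\delta\ge|R|$ be an infinite cardinal. By Theorem~\ref{t:main}, it suffices to find $\kappa$ and $\theta$ such that $\A$ has small supports at $(\delta,\kappa,\theta)$.

Let $\delta_1\ge\delta$ be a cardinal which witnesses locality for $\delta$, and let $\kappa\ge\delta_1$ witness it for $\delta_1$. Choose an increasing sequence of cardinals $(\theta_\xi\mid\xi<(\kappa^\delta)^+)$ such that $|X|\le\theta_\xi$ implies $|A_X|\le\theta_{\xi+1}$. Its supremum $\theta$ has cofinality $(\kappa^\delta)^+$ and satisfies (S1).

For (S2), let $X$ have a coordinate system of width $\le\delta$. Let $Z_1\subseteq A_X$ and $Z_2\subseteq P_X$ have cardinality $\le\delta$, and let $\varepsilon\colon P_X\to K_X$ be the cover. Apply locality to $Z_2$ to get $Z_2'\subseteq P_X$ with $|Z_2'|\le\delta_1$. Then apply it to $Z_1\cup\varepsilon(Z_2')$ to get $Z_1'\subseteq A_X$ with $|Z_1'|\le\kappa$. There is $S$ with $|S|\le\kappa$ such that $e_S$ fixes $p_X(Z_1')$ pointwise.

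The map $(1-e_S)p_X$ vanishes on $Z_1'$. Since $p_X$ is a precover, it follows that $1-e_S$ has a lift $\psi$ vanishing on $Z_1\cup\varepsilon(Z_2')$. Now $\psi\varepsilon\colon P_X\to K_X$ vanishes on $Z_2'$, so $\psi\res K_X$ has a lift $\psi'$ vanishing on $Z_2$. Thus $(1-\psi)\oplus(1-\psi')$ is a double lift of $e_S$ which fixes $Z_1\times Z_2$ pointwise.
\end{proof}

Neither hypothesis can simply be omitted. Over a ring which is not right perfect, the projective modules form a local precovering class which is not closed under direct limits. The covering class constructed in \cite{Z} is not closed under direct limits either, so it is not local.

\begin{cor}\label{c:pure}
Let $\kappa$ be an infinite regular cardinal. A covering class is closed under direct limits provided that it is closed under $\kappa$-pure-epimorphic images, or that it is $<\!\kappa$-Kaplansky and closed under extensions.
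\end{cor}

\begin{proof}
In the first case, use Example~\ref{e:local}(2). By \cite[Corollary~2.3]{BS}, a class as in the second case is closed under $\kappa$-pure-epimorphic images.
\end{proof}

We turn to more general categories. Let $\K$ be a locally presentable additive category. Let $G$ be the coproduct of a set of objects forming a dense subcategory, and put $R=\End_\K(G)$. The functor $\Hom_\K(G,-)$ is fully faithful and has a left adjoint. It preserves $\kappa_0$-directed colimits as soon as $G$ is $\kappa_0$-presentable. So we may regard $\K$ as a full reflective subcategory of $\ModR$ closed under $\kappa_0$-directed limits.

We fix such a representation. We call $\A\subseteq\K$ local if it satisfies Definition~\ref{d:local} with $M$ ranging over $\K$.

\begin{thm}\label{t:cat}
Let $\A$ be a local covering class in a locally presentable additive category $\K$. Then $\A$ is closed under directed colimits in $\K$.
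\end{thm}

\begin{proof}
Let $\ell\colon\ModR\to\K$ be the reflection. Kernels, pullbacks, finite direct sums and direct summands in $\K$ are computed as in $\ModR$. So Lemmas~\ref{l:rad}, \ref{l:supp}, \ref{l:size} and~\ref{l:onto} hold for objects of $\K$, with the same proofs. We continue to form $D=\bigcup_\alpha D_\alpha$ in $\ModR$.

In Lemma~\ref{l:bad}, take $N=\ell(\bigoplus_\alpha M_\alpha)$ with the induced chain. The maps from $N$ to an object of $\K$ which vanish on $D$ correspond to the cocones on the system. So $C=\ell(N/D)$ is its colimit in $\K$, and the proof applies.

In Theorems~\ref{t:main} and~\ref{t:local}, take $\delta\ge\kappa_0$, and choose $\theta$ so that, in addition, $|M|<\theta$ implies $|\ell M|<\theta$. Let $\X$ represent the objects of $\K$ of cardinality $<\theta$. The only other modules used there which may lie outside $\K$ are $E$, $X^*$ and $L$. Replace them by their reflections. This does not change the maps from them to objects of $\K$, nor the identities between such maps.

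It remains to check that the induced coordinate systems $(\ell e_S)$ on $\ell X^*$ and $\ell L$ are small. The module $L$ is the $\delta^+$-directed union of the summands $e_SL$ with $|S|\le\delta$. Since $\ell$ preserves such unions, $\ell L$ is the union of the summands $\ell(e_SL)$, so the width is $\le\delta$. The bound $|\ell(e_SL)|<\theta$ for $|S|\le\kappa$ holds by the choice of $\theta$. The same reasoning applies to $X^*$.
\end{proof}

The last assertion of the next corollary is the part of \cite[Main Conjecture~4.6]{BP} which compares the covering property with closure under all direct limits.

\begin{cor}\label{c:bass}
Let $M$ be an object of a locally presentable additive category. If $\Add(M)$ is covering, then it is closed under directed colimits. In particular, in a locally presentable abelian category with a projective generator, all objects have projective covers if and only if the projective objects are closed under directed colimits.
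\end{cor}

\begin{proof}
We check that $\Add(M)$ is local. Let $u\colon A\to M^{(J)}$ and $v\colon M^{(J)}\to A$ satisfy $vu=1$, and let $Z\subseteq A$. Then $u(Z)\subseteq M^{(J_0)}$ for some $J_0\subseteq J$ with $|J_0|\le|Z|+\kappa_0$. Put $Z'=v(M^{(J_0)})$, and let $e$ be the projection onto $M^{(J_0)}$. If $f$ vanishes on $Z'$, then $f=fv(1-e)u$, and $(1-e)u$ vanishes on $Z$. So Theorem~\ref{t:cat} applies.

For the `if' part of the last assertion, recall that in a locally presentable category, a precovering class closed under directed colimits is covering \cite[Theorem~4.4]{BP}.
\end{proof}

\section{The size of covers}
\label{sec:size}

We return to modules, and let $\A$ be an arbitrary covering class. Call an infinite cardinal $\chi$ \emph{$\A$-closed} if $|X|\le\chi$ implies $|A_X|\le\chi$. The following counting argument is in the spirit of the one used in \cite[Theorem~2.9]{BS}. It turns a bound on cardinality into a bound on supports.

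\begin{lem}\label{l:count}
Let $\chi$ be an $\A$-closed cardinal with $\chi^{<\chi}=\chi$. Let $(r_\alpha\mid\alpha<\chi)$ be a chain on a module $X$ such that $|X|\le\chi$ and $X=\bigcup_{\alpha<\chi}r_\alpha(X)$. Then each $Z\subseteq F(X)$ with $|Z|<\chi$ is fixed pointwise by a double lift of some $r_\alpha$.
\end{lem}

\begin{proof}
Let $Y$ be the tree module with $\Lambda=2$, $N_\eta=X$ and $i_\eta=v_\eta=1_X$ for all $\eta\in{}^\chi2$. It is the sum of the modules $j_\eta r_\alpha(X)$, each of which depends only on $\eta\res\alpha$. So $|Y|\le\chi$. Using twice that $\chi$ is $\A$-closed, we get $|F(Y)|\le\chi$.

Choose a double lift $\hat\jmath_\eta$ of each $j_\eta\colon X\to Y$. There are $2^\chi$ branches, but at most $\chi$ maps from $Z$ to $F(Y)$. Hence $\hat\jmath_\eta\res Z=\hat\jmath_\zeta\res Z$ for some $\eta\ne\zeta$. By Lemma~\ref{l:tree}(3), $q_\eta j_\eta=1$ and $q_\eta j_\zeta=r_\alpha$ for some $\alpha<\chi$.

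Let $\hat q$ be a double lift of $q_\eta$. By Lemma~\ref{l:rad}(3), the map $(\hat q\hat\jmath_\eta)^{-1}\hat q\hat\jmath_\zeta$ is defined and is a double lift of $r_\alpha$. It fixes $Z$ pointwise.
\end{proof}

\begin{thm}\label{t:size}
Assume GCH. Let $\A$ be a covering class of modules which is not closed under direct limits. Then for each sufficiently large regular cardinal $\rho$, there are $\chi\in\{\rho,\rho^+,\rho^{++},\rho^{+++}\}$ and a module of cardinality at most $\chi$ whose $\A$-cover has cardinality at least $2^\chi$.
\end{thm}

\begin{proof}
Let $\delta\ge|R|+\aleph_0$ be at least the cardinal $\delta_0$ from Theorem~\ref{t:main}, and let $\rho>\delta$ be regular. Suppose that the four cardinals in question are all $\A$-closed. We reach a contradiction by showing that $\A$ has small supports at $(\delta,\rho,\rho^+)$. By GCH, we have $\rho^\delta=\rho$, and the cardinals from Definition~\ref{d:small} are $\nu=\rho^+$, $\mu=\rho^{++}$ and $\lambda=\rho^{+++}$. Condition (S1) holds because $\rho$ is $\A$-closed.

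Let $(e_S\mid S\subseteq I)$ be a small coordinate system on $X$, and let $Z\subseteq F(X)$ with $|Z|\le\delta$. Since $I$ is a support of $Z$, there is a support $S$ of least cardinality $\chi\le\rho^{+++}$. Suppose that $\chi>\rho$. Then $\chi$ is regular and $\A$-closed, and $\chi^{<\chi}=\chi$.

Put $X'=e_SX$. It is the union of the modules $e_{S'}X$ with $S'\subseteq S$ and $|S'|\le\delta$, so $|X'|\le\chi^\delta\cdot\rho=\chi$. Write $S$ as an increasing union of sets $S_\alpha$, $\alpha<\chi$, of cardinality $<\chi$. The restrictions of the maps $e_{S_\alpha}$ form a chain on $X'$ whose images exhaust $X'$.

Let $\pi\colon F(X)\to F(X')$ and $\iota\colon F(X')\to F(X)$ be as in Lemma~\ref{l:supp}(2). By Lemma~\ref{l:count}, the set $\pi(Z)$ is fixed pointwise by a double lift $\psi$ of some $e_{S_\alpha}\res X'$. Then $\iota\psi\pi$ is a double lift of $e_{S_\alpha}$ which fixes $Z$ pointwise. This contradicts the minimality of $\chi$, and (S2) follows.

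So one of the four cardinals $\chi$ is not $\A$-closed. Some module of cardinality at most $\chi$ then has a cover of cardinality at least $\chi^+=2^\chi$.
\end{proof}

\begin{cor}\label{c:poly}
Assume GCH. Let $\A$ be a class closed under direct summands, and let $\kappa$ be a cardinal such that each module $M$ has an $\A$-precover of cardinality at most $(|M|+2)^\kappa$. Then $\A$ is covering if and only if it is closed under direct limits.
\end{cor}

\begin{proof}
The `if' part is Enochs' theorem \cite[Theorem~5.31]{GT}. If $\A$ is covering, then each infinite regular $\chi>\kappa$ is $\A$-closed, because $\chi^\kappa=\chi$. Now apply Theorem~\ref{t:size}.
\end{proof}

\begin{rema}
The bound in Corollary~\ref{c:poly} cannot be dropped. In $L$, where GCH holds and there is no measurable cardinal, the class from \cite{Z} is covering but not closed under direct limits.

Two questions are not answered here. We do not know whether Corollary~\ref{c:poly} holds without GCH. The difficulty is that Lemma~\ref{l:count} says nothing about supports whose least cardinality is singular of small cofinality. Nor do we determine a set-theoretic statement equivalent to Enochs Conjecture for all classes.
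\end{rema}

\begin{thebibliography}{99}

\bibitem{AR} J.~Ad\'amek, J.~Rosick\'y, \emph{Locally Presentable and Accessible Categories}, London Math. Soc. Lecture Note Ser. 189, Cambridge University Press, 1994.

\bibitem{AST} L.~Angeleri H\"ugel, J.~\v Saroch, J.~Trlifaj, \emph{Approximations and Mittag-Leffler conditions---the applications}, Israel J. Math. \textbf{226} (2018), 757--780.

\bibitem{Bass} H.~Bass, \emph{Finitistic dimension and a homological generalization of semi-primary rings}, Trans. Amer. Math. Soc. \textbf{95} (1960), 466--488.

\bibitem{BP} S.~Bazzoni, L.~Positselski, \emph{Covers and direct limits: a contramodule-based approach}, arXiv:1907.05537.

\bibitem{BPS} S.~Bazzoni, L.~Positselski, J.~\v S\v tov\'\i\v cek, \emph{Projective covers of flat contramodules}, arXiv:1911.11720.

\bibitem{BS} S.~Bazzoni, J.~\v Saroch, \emph{Enochs Conjecture for cotorsion pairs and more}, arXiv:2303.08471.

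\bibitem{CP} M.~Cort\'es-Izurdiaga, A.~Poveda, \emph{Almost free modules, perfect decomposition and Enochs's conjecture}, arXiv:2407.20363.

\bibitem{ES} P.~C.~Eklof, S.~Shelah, \emph{On the existence of precovers}, Illinois J. Math. \textbf{47} (2003), 173--188.

\bibitem{EK} R.~Engelking, M.~Kar\l owicz, \emph{Some theorems of set theory and their topological consequences}, Fund. Math. \textbf{57} (1965), 275--285.

\bibitem{Eno} E.~E.~Enochs, \emph{Injective and flat covers, envelopes and resolvents}, Israel J. Math. \textbf{39} (1981), 189--209.

\bibitem{GT} R.~G\"obel, J.~Trlifaj, \emph{Approximations and Endomorphism Algebras of Modules}, 2nd ed., De Gruyter Expositions in Mathematics 41, De Gruyter, 2012.

\bibitem{Sa} J.~\v Saroch, \emph{Enochs' conjecture for small precovering classes of modules}, arXiv:2109.15016.

\bibitem{SS} J.~\v Saroch, J.~\v S\v tov\'\i\v cek, \emph{The countable Telescope Conjecture for module categories}, Adv. Math. \textbf{219} (2008), 1002--1036.

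\bibitem{Z} C.~Zhang, \emph{A counterexample to Enochs' conjecture under $V=L$}, arXiv:2609.25495.

\end{thebibliography}

\end{document}
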